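\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\F}{\mathcal{F}_{\gamma}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Sharp estimates for moment measures]{Sharp estimates for moment measures and stability for the reverse log-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ be the standard Gaussian measure on $\R^n$ and let $\nu$ be the moment measure of a centered log-concave measure $\mu=e^{-\Phi}dx$. Kolesnikov and Kosov bounded $W_2^2(\mu,\nu)$ by an exponentially growing function of the Gaussian Fisher information of $\nu$. We show that $W_2^2(\mu,\nu)$ is at most the information itself, and that finite entropy is already enough for a dimension-free bound. We find the best such bound for every value of the entropy, and all cases of equality. The main tool is the sharp inequality $\int\log\det D^2\Phi\,d\mu\le-\log\det\Cov(\mu)$, which is an optimal stability estimate for the reverse log-Sobolev inequality. We also give a necessary and sufficient condition for the moment measure problem on the Wiener space to have a solution of finite information, and prove that this solution is unique.
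\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a convex function on $\R^n$ such that $\mu=e^{-\Phi}dx$ is a probability measure. The image $\nu$ of $\mu$ under $\nabla\Phi$ is called the moment measure of $\mu$. When $\nu=\varrho\,dx$, the two measures are linked by the real K\"ahler--Einstein equation
$$
e^{-\Phi}=\varrho(\nabla\Phi)\det D^2\Phi .
$$
Cordero-Erausquin and Klartag \cite{CK} proved that every centered probability measure $\nu$ that is not concentrated on a hyperplane arises in this way. Santambrogio \cite{S} obtained $\mu$ by minimizing a functional on the space of measures. If $\gamma$ is the standard Gaussian measure and $\nu=g\cdot\gamma$, his functional takes the form
$$
\F(f)=\Ent f-\frac12W_2^2(f\cdot\gamma,\nu),\qquad \Ent f=\int f\log f\,d\gamma .
$$
We write $\mu=\rho\cdot\gamma$ for its centered minimum point. The measure $\nu$ has to be centered, since otherwise translations of $f\cdot\gamma$ send $\F$ to $-\infty$.

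The dimension does not appear in $\F$, so the problem also makes sense on the Wiener space. With this case in mind, Kolesnikov and Kosov \cite{KK} proved that
\begin{equation}\label{KKbound}
\F\ge -C,\qquad W_2^2(g\cdot\gamma,\rho\cdot\gamma)\le C,
\end{equation}
where $C$ depends only on the information $I(g)=\int|\nabla g|^2g^{-1}d\gamma$. Their proof gives a constant that is exponential in $I(g)$. The first bound was soon improved by Fathi \cite{F}, whose symmetrized Talagrand inequality states that $\F\ge-\Ent g$. This inequality bounds the distance by $2\Ent g+2\Ent\rho$, an expression that contains the unknown $\rho$. We know of no earlier improvement of the second bound in (\ref{KKbound}).

Our main result gives the optimal form of that bound and adds a sharp remainder to Fathi's (see Theorems \ref{main-ent} and \ref{main-inf}). Define an increasing function $\Theta$ on $[0,\infty)$ by
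\begin{equation}\label{Theta}
\Theta\Bigl(\frac12\Bigl(\log a+\frac1a-1\Bigr)\Bigr)=a+\frac1a-2,\qquad a\ge1 .
\end{equation}
Thus $\Theta(s)\sim4s$ as $s\to0$ and $\Theta(s)\sim e^{2s+1}$ as $s\to\infty$. Let $\D(\mu)\ge0$ be the relative entropy of $\mu$ with respect to the Gaussian measure with the same mean and covariance.

\begin{theorem}\label{intro-main}
Let $\nu=g\cdot\gamma$ be a centered probability measure on $\R^n$ with $\Ent g<\infty$, and let $\mu=\rho\cdot\gamma$ be the centered minimum point of $\F$. Then
\begin{align}
\F&\ge-\Ent g+2\D(\mu),\label{m1}\\
W_2^2(g\cdot\gamma,\rho\cdot\gamma)&\le\Theta(\Ent g),\label{m2}\\
W_2^2(g\cdot\gamma,\rho\cdot\gamma)&\le I(g).\label{m3}
\end{align}
The constant $2$ in {\rm(\ref{m1})} is best possible. Equality holds in {\rm(\ref{m2})} exactly when $\nu$ is Gaussian and its covariance has eigenvalues $a^{-1},1,\dots,1$ with $a\ge1$. Equality holds in {\rm(\ref{m3})} exactly when $\nu$ is Gaussian.
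\end{theorem}

Inequality (\ref{m3}) is a short consequence of the Brascamp--Lieb inequality. The other assertions rest on the following affine invariant inequality for log-concave measures (Theorem \ref{key}):
\begin{equation}\label{keyineq}
\int\log\det D^2\Phi\,d\mu+\log\det\Cov(\mu)\le0 .
\end{equation}
In terms of the Shannon entropy $h$ it reads
\begin{equation}\label{revstab}
2\bigl(h(\gamma)-h(\mu)\bigr)-\int\log\det D^2\Phi\,d\mu\ge2\D(\mu).
\end{equation}
The non-negativity of the left-hand side is the reverse log-Sobolev inequality of Artstein-Avidan, Klartag, Sch\"utt and Werner \cite{AKSW} (see also \cite{CFGLSW}). Caglar and Werner \cite{CW} proved a stability estimate for it in a local $L^1$ distance between potentials, with an exponent of order $n^{-2}$. The question of a dimension-free exponent is raised in \cite{F}. Estimate (\ref{revstab}) measures the distance by relative entropy, is linear in the deficit, and has the best constant.

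The proof of (\ref{keyineq}) uses the twice differentiated Monge--Amp\`ere equation for the optimal transportation of $\gamma$ to $\mu$. Computations of this kind go back to \cite{Caf} and \cite{Kol}. They were applied to the slicing problem in \cite{OAI} and by Kipp and Milman \cite{KM}, and our argument owes much to that approach. In particular, \cite{KM} tests the equation against $\Id$ and against the square of the Jacobian matrix, and suggests applying the Poincar\'e inequality to a function of this matrix in an adapted position. There the term containing $D^2\Phi$ is discarded because of its sign. Here it is the quantity to be estimated, and the auxiliary functions must be chosen so that nothing is lost at Gaussian measures.

Finally, we solve the infinite-dimensional problem posed in \cite{KK} in the class of measures of finite information (Theorem \ref{wiener}). A measure $\nu$ on $\R^\infty$ is the moment measure of a centered log-concave measure of finite information if and only if it is centered, is not concentrated on a measurable hyperplane, and satisfies $W_2(\nu,\gamma)<\infty$. The solution is unique. For $\nu$ of infinite entropy the existence proof uses the recent solution of the Kannan--Lov\'asz--Simonovits conjecture (\cite{BK}, \cite{BKL}). Nothing else in the paper depends on it.

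\section{Stability results}

\subsection{Notation}

We refer to \cite{Bog} for Gaussian analysis and to \cite{V} for optimal transportation. The Hilbert--Schmidt and operator norms are $\|\cdot\|$ and $\|\cdot\|_{op}$. Functions of symmetric matrices are defined spectrally. For a matrix field $N$ we set $|\nabla N|^2=\sum_k\|N_{x_k}\|^2$. The Shannon entropy is $h(p\,dx)=-\int p\log p\,dx$, so that
\begin{gather}
\Ent f=\frac12\Bigl(\int|x|^2f\,d\gamma-n\Bigr)+h(\gamma)-h(f\cdot\gamma),\label{enth}\\
\D(\mu)=h(\gamma)+\frac12\log\det\Cov(\mu)-h(\mu).\label{Dh}
\end{gather}
The Talagrand and log-Sobolev inequalities state that
\begin{equation}\label{TLS}
W_2^2(f\cdot\gamma,\gamma)\le2\Ent f\le I(f).
\end{equation}

Convex functions are lower semicontinuous and may take the value $+\infty$. Their Hessians are understood in the sense of Alexandrov. Suppose that $\Phi$ is convex and $\nabla\Phi$ takes $p\,dx$ to $q\,dx$. By McCann's theorem \cite{McC}, one has $p\,dx$-almost everywhere
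\begin{equation}\label{McCann}
p=q(\nabla\Phi)\det D^2\Phi,\qquad D^2\Phi^*(\nabla\Phi)=(D^2\Phi)^{-1},
\end{equation}
where $\Phi^*$ is the Legendre transform.

Let $C_P(\mu)$ and $K(\mu)$ be the best constants in
$$
\Var_\mu f\le C_P\int|\nabla f|^2d\mu,\qquad \int\Bigl|f-\int f\,d\mu\Bigr|d\mu\le K\int|\nabla f|\,d\mu .
$$
E.~Milman \cite{Mil} proved that for log-concave $\mu$ both $C_P$ and $K^2$ are at most a universal constant times the supremum of $\Var_\mu f$ over $1$-Lipschitz $f$. For such $f$ one has $\sqrt{\Var_\mu f}\le1+W_2(\mu,\gamma)$. Hence every log-concave $\mu=\rho\cdot\gamma$ satisfies
\begin{equation}\label{Milman}
C_P(\mu)+K(\mu)^2\le C\bigl(1+I(\rho)\bigr)
\end{equation}
with a universal constant $C$.

Non-smooth potentials will be handled by the next lemma.

\begin{lemma}\label{approx}
Let $\Psi$ be a convex function whose domain has non-empty interior $\Omega$. There are smooth convex Lipschitz functions $\Psi_k$ on $\R^n$, each with bounded Hessian, that have a common affine minorant and satisfy $\Psi_k\to\Psi$ everywhere and $D^2\Psi_k\to D^2\Psi$ a.e. in $\Omega$. If $\sigma$ is an absolutely continuous probability measure on $\Omega$ and $\nabla\Psi\in L^2(\sigma)$, one can also arrange that $\nabla\Psi_k\to\nabla\Psi$ in $L^2(\sigma)$.
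\end{lemma}

\begin{proof}
For large $k$ the convex $k$-Lipschitz functions
$$
\widetilde\Psi_k(x)=\inf_y\bigl(\Psi(y)+k|x-y|\bigr)
$$
lie above a fixed affine minorant of $\Psi$ and increase to $\Psi$. They agree with $\Psi$ at every point where $\Psi$ has a subgradient of norm at most $k$. So they eventually agree with $\Psi$ on each compact subset of $\Omega$, and $|\nabla\widetilde\Psi_k|\le|\nabla\Psi|$ a.e. in $\Omega$. In particular, $\nabla\widetilde\Psi_k\to\nabla\Psi$ in $L^2(\sigma)$. Let $\Psi_k$ be the mollification of $\widetilde\Psi_k$ at a scale less than $k^{-2}$, so small that the gradient changes by at most $1/k$ in $L^2(\sigma)$. The Hessians converge at every point of $\Omega$ where $\Psi$ has a second order Taylor expansion.
\end{proof}

\subsection{Stability for the reverse logarithmic Sobolev inequality}

\begin{theorem}\label{key}
Let $\mu=e^{-\Phi}dx$ be a log-concave probability measure such that $\log\det D^2\Phi\in L^1(\mu)$. Then
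$$
\int\log\det D^2\Phi\,d\mu+\log\det\Cov(\mu)\le0,
$$
with equality if and only if $\mu$ is Gaussian.
\end{theorem}

We call $\mu$ regular if $\Phi$ is smooth and $\alpha\,\Id\le D^2\Phi\le\beta\,\Id$ for some $\alpha,\beta>0$. Let $S$ be the optimal transportation of $\gamma$ to a regular $\mu$ and let $J=DS$. Then $S$ is smooth (see \cite{CF}), and Caffarelli's contraction theorem \cite{Caf}, applied to $S$ and $S^{-1}$, gives
\begin{equation}\label{Caff}
\beta^{-1/2}\,\Id\le J\le\alpha^{-1/2}\,\Id .
\end{equation}
We set
$$
P=J\,D^2\Phi(S)\,J,\qquad M=\frac{\Id+J^2}{2},\qquad U(t)=\frac12\int_1^t\sqrt{3+s^{-2}}\,ds .
$$
Note that $U(t)\sim\frac{\sqrt3}{2}t$ as $t\to\infty$ and $U(t)\sim\frac12\log t$ as $t\to0$.

The first lemma combines the two tests of \cite[Section 3]{KM} and keeps the term $P$.

\begin{lemma}\label{energy}
For a regular measure $\mu$ one has
$$
\int\Tr(MP)\,d\gamma+2\int|\nabla U(J)|^2d\gamma\le\int\Tr M\,d\gamma .
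$$
\end{lemma}

\begin{proof}
Differentiating twice the change of variables formula
\begin{equation}\label{MA}
\Phi(S)=\frac{|x|^2}{2}+\frac n2\log2\pi+\log\det J,
\end{equation}
we obtain
\begin{equation}\label{ident}
P=\Id+LJ-Q,\qquad Q_{ij}=\Tr\bigl(J^{-1}J_{x_i}J^{-1}J_{x_j}\bigr),
\end{equation}
where $Lf=\Tr(J^{-1}D^2f)-\langle\nabla\Phi(S),\nabla f\rangle$ acts entrywise. The first derivative of (\ref{MA}) shows that
$\int\chi\,Lf\,d\gamma=-\int\langle J^{-1}\nabla\chi,\nabla f\rangle d\gamma$ for smooth compactly supported $\chi$. Multiply (\ref{ident}) by $\chi^2M$, take the trace and integrate:
\begin{equation}\label{cut}
\int\chi^2\bigl(\Tr(MP)+\Gamma-\Tr M\bigr)d\gamma=-2\sum_{i,j}\int\chi M_{ij}\langle J^{-1}\nabla\chi,\nabla J_{ij}\rangle d\gamma,
\end{equation}
where $\Gamma=\sum_{i,j}\langle J^{-1}\nabla M_{ij},\nabla J_{ij}\rangle+\Tr(MQ)$.

Fix a point and an orthonormal basis in which $J$ is diagonal at this point, with eigenvalues $\lambda_i$. The tensor $c_{ijk}=(J_{ij})_{x_k}$ is symmetric, and
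$$
\Gamma=\frac12\sum_{i,j,k}c_{ijk}^2\Bigl(\frac{\lambda_i+\lambda_j}{\lambda_k}+\frac{\lambda_k^2}{\lambda_i\lambda_j}+\frac1{\lambda_i\lambda_j}\Bigr)
\ge\frac12\sum_{i,j,k}c_{ijk}^2\Bigl(3+\frac1{\lambda_i\lambda_j}\Bigr).
$$
Here we averaged the first two fractions over cyclic permutations of $i,j,k$ and used the arithmetic-geometric mean inequality. On the other hand, the formula for the derivative of a matrix function gives $(U(J)_{ij})_{x_k}=U[\lambda_i,\lambda_j]\,c_{ijk}$, where $U[a,b]$ is the divided difference. By the Cauchy inequality,
$$
U[a,b]^2\le\int_0^1U'\bigl((1-s)a+sb\bigr)^2ds=\frac14\Bigl(3+\frac1{ab}\Bigr).
$$
Thus $\Gamma\ge2|\nabla U(J)|^2$.

We also have $\Gamma\ge\frac32|\nabla J|^2$. By (\ref{Caff}), the right-hand side of (\ref{cut}) is therefore at most $\varepsilon\int\chi^2\Gamma d\gamma+C\varepsilon^{-1}\int|\nabla\chi|^2d\gamma$, where $C=C(n,\alpha,\beta)$ and $0<\varepsilon<1$. Move the first term to the left, let $\chi\uparrow1$ with $\sup|\nabla\chi|\to0$, and then let $\varepsilon\to0$.
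\end{proof}

We say that a regular measure is balanced if $\int U(J)\,d\gamma=0$. In this case Lemma \ref{energy} and the Gaussian Poincar\'e inequality for the entries of $U(J)$ yield
\begin{equation}\label{bal}
0\le\int\Tr(MP)\,d\gamma\le\int\Tr\bigl(M-2U(J)^2\bigr)d\gamma .
\end{equation}

\begin{lemma}\label{position}
Every regular measure has a balanced image under an invertible linear mapping.
\end{lemma}

\begin{proof}
For $s\in[0,1]$ let $\mu_s$ be the probability measure with density proportional to $\exp(-s\Phi-(1-s)|x|^2/2)$. For a symmetric matrix $N$, let $S_{s,N}$ and $J_{s,N}$ correspond to the image of $\mu_s$ under $e^N$. Put
$$
F(s,N)=\int U(J_{s,N})\,d\gamma .
$$

The mapping $F$ is continuous. Indeed, let $(s_k,N_k)\to(s,N)$. The fields $J_k=J_{s_k,N_k}$ satisfy (\ref{Caff}) with common constants. By stability of optimal transportation, $S_{s_k,N_k}\to S_{s,N}$ in measure, hence locally uniformly. So $J_k\to J_{s,N}$ as distributions. By Lemma \ref{energy}, the sequence $U(J_k)$ is bounded in $W^{1,2}(\gamma)$, so every subsequence of $J_k$ has an a.e. convergent subsequence. Its limit must be $J_{s,N}$, and continuity follows from bounded convergence.

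The zeros of $F$ form a bounded set. To see this, note that
$$
2U(t)^2-\frac{1+t^2}2\ge c\,(t^2+|\log t|)-C
$$
with universal $c,C>0$. If $F(s,N)=0$ and $J=J_{s,N}$, then (\ref{bal}) bounds $\int\Tr J^2d\gamma$ and $\int|\log\det J|\,d\gamma$ in terms of $n$. The Poincar\'e inequality and (\ref{MA}) give
\begin{gather*}
\Tr\bigl(e^N\Cov(\mu_s)e^N\bigr)\le\int\Tr J^2d\gamma,\\
h(\mu_s)+\Tr N=h(\gamma)+\int\log\det J\,d\gamma .
\end{gather*}
Since $\Cov(\mu_s)>0$ and $h(\mu_s)$ are continuous in $s$, the eigenvalues of $N$ are bounded from above and their sum is bounded from below.

Finally, $F(0,N)=U(e^N)$ and $\Tr(NU(e^N))>0$ for $N\ne0$. So $F(0,\cdot)$ has Brouwer degree one at zero on every ball centered at the origin. By homotopy invariance the same holds for $F(1,\cdot)$ on a large ball, and $F(1,\cdot)$ has a zero.
\end{proof}

The theorem will be reduced to an inequality in one variable.

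\begin{lemma}\label{scalar}
The function
$$
R(t)=2U(t)^2-\frac12\bigl(t-1-U(t)\bigr)^2-t^2-t+2+\log\frac{1+t^2}2+2\log t
$$
is non-negative on $(0,\infty)$. Moreover, for every $\varepsilon>0$ there is $C_\varepsilon$ such that $(t-1)^2\le\varepsilon+C_\varepsilon R(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
Clearly, $R(1)=0$. Let $t\ne1$, $x=1/t$ and $u=U'(t)=\frac12\sqrt{3+x^2}$. Differentiation gives
$$
\frac{R'(t)}{t-1}=\frac{U(t)}{t-1}(3u+1)+u-3-2x-\frac{x(1-x)}{1+x^2}.
$$
Since $16u^2-(3+x)^2=3(x-1)^2$, we have
\begin{equation}\label{uid}
u=\frac{3+x}4+\frac{3(x-1)^2}{4(4u+3+x)}\ge\frac{3+x}4 .
\end{equation}
Integrating this bound and using $\frac{\log t}{t-1}\ge\frac2{t+1}$, we get
$$
\frac{U(t)}{t-1}\ge\frac34+\frac{\log t}{4(t-1)}\ge\frac{3+5x}{4(1+x)} .
$$
Therefore
\begin{align*}
4(1+x)\frac{R'(t)}{t-1}&\ge(13+19x)u-9-15x-8x^2-\frac{4x(1-x^2)}{1+x^2}\\
&=\frac{(x-1)^2}4\Bigl[\frac{39+57x}{4u+3+x}+\frac{16}{1+x^2}-13\Bigr],
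\end{align*}
where the identity in (\ref{uid}) was substituted for $u$.

The expression in square brackets is positive. If $x\le1$, then $u\le1$, the first fraction is at least $\frac{39+57x}{7+x}>5$, and the second is at least $8$. If $x\ge1$, then $2u\le x+1$ and the first fraction is at least $\frac{39+57x}{5+3x}$. This exceeds $13$ for $x\ge2$. For $1\le x\le2$ it is at least $12$, while the second fraction exceeds $3$.

Thus $R$ is strictly decreasing on $(0,1]$ and strictly increasing on $[1,\infty)$. The last assertion follows because $R(t)/t^2\to\frac12-\frac12\bigl(1-\frac{\sqrt3}2\bigr)^2>0$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Denote the left-hand side of the inequality by $\Lambda(\mu)$. It is affine invariant and vanishes on Gaussian measures.

Suppose first that $\mu$ is regular. By Lemma \ref{position} we may assume that $\mu$ is balanced. The matrix $MP$ has positive eigenvalues, so $\log\det(MP)\le\Tr(MP)-n$. Together with (\ref{bal}) this gives
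\begin{align}
\int\log\det D^2\Phi\,d\mu&=\int\bigl(\log\det(MP)-\log\det M-2\log\det J\bigr)d\gamma\nonumber\\
&\le\int\Tr\Bigl(\frac{J^2-\Id}2-2U(J)^2-\log M-2\log J\Bigr)d\gamma .\label{half1}
\end{align}
Expansion in Hermite polynomials shows that
$$
\Var_\gamma f\le\frac12\Bigl|\int\nabla f\,d\gamma\Bigr|^2+\frac12\int|\nabla f|^2d\gamma .
$$
Apply this to the components of $S$:
\begin{align*}
\log\det\Cov(\mu)&\le\Tr\Cov(\mu)-n\le\frac12\Bigl\|\int J\,d\gamma\Bigr\|^2+\frac12\int\Tr J^2d\gamma-n\\
&=\int\Tr\Bigl(\frac{J^2-\Id}2+J-\Id\Bigr)d\gamma+\frac12\Bigl\|\int(J-\Id)\,d\gamma\Bigr\|^2 .
\end{align*}
Since $\int U(J)d\gamma=0$, the last term is at most $\frac12\int\|J-\Id-U(J)\|^2d\gamma$. Adding (\ref{half1}) and using Lemma \ref{scalar}, we arrive at
\begin{equation}\label{rem}
\Lambda(\mu)\le-\int\Tr R(J)\,d\gamma\le0 .
\end{equation}

In the general case take the approximations $\Phi_k$ of $\Phi$ from Lemma \ref{approx}. The probability measures $\mu_{k,\varepsilon}$ with densities proportional to $\exp(-\Phi_k-\varepsilon|x|^2/2)$ are regular. Let $k\to\infty$ and then $\varepsilon\to0$. By dominated convergence, the normalizing constants tend to $1$, and $\mu_{k,\varepsilon}\to\mu$ weakly and with second moments. Since $\log\det(D^2\Phi_k+\varepsilon\,\Id)\ge n\log\varepsilon$, Fatou's lemma gives
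$$
\liminf_{k\to\infty}\int\log\det(D^2\Phi_k+\varepsilon\,\Id)\,e^{-\Phi_k-\frac{\varepsilon|x|^2}2}dx\ge\int\log\det D^2\Phi\;e^{-\frac{\varepsilon|x|^2}2}d\mu .
$$
So there is a diagonal sequence of regular measures $\mu_j$, converging to $\mu$ weakly and with second moments, such that $\Lambda(\mu)\le\liminf\Lambda(\mu_j)\le0$.

Assume now that $\Lambda(\mu)=0$, and let $J_j$ correspond to a balanced image of $\mu_j$. By (\ref{rem}) and Lemma \ref{scalar}, $\int\|J_j-\Id\|^2d\gamma\to0$. The Poincar\'e inequality then shows that certain affine images of $\mu_j$ tend to $\gamma$ in $W_2$. The affine mappings form a bounded sequence because $\Cov(\mu_j)\to\Cov(\mu)>0$. Any limit point takes $\mu$ to $\gamma$, so $\mu$ is Gaussian.
\end{proof}

\begin{remark}\label{BLrem}
\rm
The Brascamp--Lieb inequality \cite{BL}, applied to linear functions, gives
\begin{equation}\label{BL}
\Cov(\mu)\le\int(D^2\Phi)^{-1}d\mu
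\end{equation}
for regular $\mu$. The same approximation extends (\ref{BL}) to every log-concave $\mu$ for which the right-hand side is finite. Indeed, $(D^2\Phi_k+\varepsilon\,\Id)^{-1}\le\varepsilon^{-1}\Id$, so dominated convergence applies as $k\to\infty$, and $(D^2\Phi+\varepsilon\,\Id)^{-1}\le(D^2\Phi)^{-1}$.
\end{remark}

\begin{corollary}\label{rev}
Under the assumptions of Theorem \ref{key},
$$
2\bigl(h(\gamma)-h(\mu)\bigr)-\int\log\det D^2\Phi\,d\mu\ge2\D(\mu).
$$
The constant on the right cannot be increased in any dimension.
\end{corollary}

\begin{proof}
By (\ref{Dh}), the left-hand side equals $2\D(\mu)-\Lambda(\mu)$. For sharpness take $n=1$ and $\Phi(x)=e^x-ax+\log\Gamma(a)$, where $\Gamma$ is now Euler's function. Put $\psi=\Gamma'/\Gamma$. Then
$$
\int\log\Phi''d\mu=\psi(a),\quad\Cov(\mu)=\psi'(a),\quad h(\mu)=a-a\psi(a)+\log\Gamma(a).
$$
Stirling's series gives $\Lambda(\mu)=O(a^{-2})$ and $\D(\mu)=\frac1{12a}+O(a^{-2})$ as $a\to\infty$. For $n>1$ take the product with a Gaussian measure.
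\end{proof}

\section{A priori estimates for the K\"ahler--Einstein equation}

Let $\nu$ be a centered probability measure on $\R^n$ that has finite second moment and is not concentrated on a hyperplane. By \cite{CK}, it is the moment measure of $\mu=e^{-\Phi}dx$ for a convex function $\Phi$ that is continuous outside a set of zero $(n-1)$-dimensional Hausdorff measure. Such a $\Phi$ is unique up to translation, and we fix it by requiring $\mu$ to be centered. By \cite{S}, the density $\rho=d\mu/d\gamma$ minimizes $\F$ among probability densities of finite entropy.

Let $X$ have law $\mu$ and put
$$
Y=\nabla\Phi(X),\qquad A=\Cov(\mu),\qquad B=\Cov(\nu).
$$
The function $e^{-\Phi}$ is continuous and log-concave, hence absolutely continuous, on almost every line in a given direction. So $e^{-\Phi}\in W^{1,1}(\R^n)$, and integration by parts gives $\E X_iY_j=\delta_{ij}$. Since $\nabla\Phi$ is an optimal transportation,
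\begin{equation}\label{WAB}
W_2^2(\mu,\nu)=I(\rho)=\E|X-Y|^2=\Tr A+\Tr B-2n .
\end{equation}
In addition,
\begin{equation}\label{CR}
r:=\Tr B-\Tr A^{-1}=\E|Y-A^{-1}X|^2\ge0 .
\end{equation}

For the rest of this section we impose the following condition.

{\bf Assumption.} The measure $\nu=g\cdot\gamma=\varrho\,dx$ is centered and $\Ent g<\infty$.

Then $\nu$ has finite second moment and $\log\varrho\in L^1(\nu)$. By (\ref{McCann}), $\log\det D^2\Phi=-\Phi-\log\varrho(\nabla\Phi)$ belongs to $L^1(\mu)$, and
\begin{equation}\label{hh}
\int\log\det D^2\Phi\,d\mu=h(\nu)-h(\mu).
\end{equation}

\subsection{Entropy controls $\F$ and the distance}

\begin{theorem}\label{main-ent}
One has $\D(\mu)\le\Ent g$,
$$
\F\ge-\Ent g+2\D(\mu),\qquad W_2^2(\mu,\nu)\le\Theta\bigl(\Ent g-\D(\mu)\bigr).
$$
The constant $2$ is best possible. The equality $W_2^2(\mu,\nu)=\Theta(\Ent g)$ holds if and only if $\nu$ is Gaussian and $B$ has eigenvalues $a^{-1},1,\dots,1$ with $a\ge1$.
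\end{theorem}

\begin{proof}
As observed in \cite{F}, identities (\ref{enth}), (\ref{WAB}) and (\ref{hh}) give
\begin{align*}
\F(\rho)+\Ent g&=2h(\gamma)-h(\mu)-h(\nu)\\
&=2\bigl(h(\gamma)-h(\mu)\bigr)-\int\log\det D^2\Phi\,d\mu .
\end{align*}
So the bound on $\F$ follows from Corollary \ref{rev}. The moment measures in the example given there are centered gamma distributions. They have finite entropy, so the constant is sharp.

Put $\omega(a)=\frac12(\log a+a^{-1}-1)$ for $a>0$, and let $a_1,\dots,a_n$ be the eigenvalues of $A$. By Theorem \ref{key}, (\ref{hh}) and (\ref{Dh}),
$$
h(\nu)\le h(\mu)-\log\det A=h(\gamma)-\frac12\log\det A-\D(\mu).
$$
Substituting this in (\ref{enth}) and using (\ref{CR}), we find
\begin{equation}\label{entlow}
\Ent g-\D(\mu)\ge\frac r2+\sum_{i=1}^n\omega(a_i)\ge0 .
\end{equation}
By (\ref{WAB}),
$$
W_2^2(\mu,\nu)=r+\sum_{i=1}^n\bigl(a_i+a_i^{-1}-2\bigr).
$$
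Differentiating (\ref{Theta}) gives $\Theta'(\omega(a))=2(a+1)$ for $a>1$. So $\Theta$ is strictly convex, $\Theta(0)=0$ and $\Theta(s)\ge4s$. In particular, $\Theta(s)+\Theta(t)<\Theta(s+t)$ for $s,t>0$. For $a<1$ one has $\omega(a)>\omega(1/a)$. Hence $a+a^{-1}-2\le\Theta(\omega(a))$ for all $a>0$, with equality exactly for $a\ge1$. Thus
$$
W_2^2(\mu,\nu)\le\Theta\Bigl(\frac r2\Bigr)+\sum_{i=1}^n\Theta(\omega(a_i))\le\Theta\Bigl(\frac r2+\sum_{i=1}^n\omega(a_i)\Bigr),
$$
and (\ref{entlow}) gives the bound on the distance.

If $W_2^2(\mu,\nu)=\Theta(\Ent g)$, then $\D(\mu)=0$, all $a_i\ge1$, and at most one of them differs from $1$. So $\mu$ is Gaussian, and $\nu$ is Gaussian with $B=A^{-1}$. Conversely, for these measures $\Ent g=\omega(a)$ and $W_2^2(\mu,\nu)=a+a^{-1}-2$.
\end{proof}

\subsection{The sharp bound in terms of information}

\begin{theorem}\label{main-inf}
One has $W_2^2(\mu,\nu)=I(\rho)\le I(g)$, with equality if and only if $\nu$ is Gaussian.
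\end{theorem}

\begin{proof}
We may assume that $I(g)<\infty$. Then $\varrho\in W^{1,1}(\R^n)$, the quantity $\mathcal J=\int|\nabla\varrho|^2\varrho^{-1}dx$ is finite, and $I(g)=\mathcal J+\Tr B-2n$. In view of (\ref{WAB}) we have to show that $\Tr A\le\mathcal J$.

The gradient of $\Psi=\Phi^*$ takes $\nu$ to $\mu$. Let $\Psi_k$ be given by Lemma \ref{approx} with $\sigma=\nu$. By (\ref{McCann}), Fatou's lemma and integration by parts,
\begin{align*}
\int\Tr(D^2\Phi)^{-1}d\mu&=\int\Tr D^2\Psi\,d\nu\le\liminf_k\int\Delta\Psi_k\,d\nu\\
&=-\int\Bigl\langle\nabla\Psi,\frac{\nabla\varrho}{\varrho}\Bigr\rangle d\nu\le\sqrt{\mathcal J\,\Tr A}.
\end{align*}
By (\ref{BL}) the left-hand side is at least $\Tr A$. Hence $\Tr A\le\mathcal J$.

In the case of equality, the two sides of (\ref{BL}) have the same trace and therefore coincide. Concavity of $\log\det$ then gives $\log\det A\ge-\int\log\det D^2\Phi\,d\mu$. By Theorem \ref{key}, $\mu$ is Gaussian, and so is $\nu$. Conversely, for Gaussian $\nu$ one has $\mathcal J=\Tr B^{-1}=\Tr A$.
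\end{proof}

Theorem \ref{intro-main} is now proved. It was also shown in \cite{KK} that $C_P(\mu)\le\max\{C_1,e^{C_2I(g)}\}$. Inequality (\ref{Milman}) and the last two theorems improve this as follows.

\begin{corollary}
There is a universal constant $C$ such that
$$
C_P(\mu)\le C\min\bigl\{1+I(g),\,e^{2\Ent g}\bigr\}.
$$
\end{corollary}

Both rates are attained by the extremal measures of Theorem \ref{main-ent}, for which $C_P(\mu)=a$.

\section{The K\"ahler--Einstein equation on the Wiener space}

Let $\gamma$ be the standard Gaussian product measure on $\R^\infty$; we keep the same letter for its finite-dimensional marginals. The distance $W_2$ is defined by means of the norm $|\cdot|$ of $\ell^2$, which may be infinite. Let $\pi_m$ be the projection onto the first $m$ coordinates. For a measure $\sigma$ or a density $f$, we write $\sigma^m$ or $f^m$ for its marginal on $\R^m$. As is well known, $W_2(\sigma^m,\tau^m)\uparrow W_2(\sigma,\tau)$ and $\Ent f^m\uparrow\Ent f$. A measure is log-concave if all these marginals are. We use the following theorem of Feyel and \"Ust\"unel \cite[Section 6]{FU}: if $\sigma\ll\gamma$ and $W_2(\sigma,\tau)<\infty$, then the optimal coupling is unique and is induced by a mapping of $\sigma$ to $\tau$.

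A probability measure $\mu=\rho\cdot\gamma=e^{-\varphi}\cdot\gamma$ has finite information if it has square integrable coordinates and there is a field $\nabla\varphi=-\nabla\rho/\rho$ in $L^2(\mu,\ell^2)$ such that $T(x)=x+\nabla\varphi(x)$ satisfies
\begin{equation}\label{ibp}
\int f_{x_i}\,d\mu=\int T_if\,d\mu
\end{equation}
for all $i$ and all bounded smooth cylindrical $f$ with bounded gradient. Then $I(\rho)=\int|\nabla\varphi|^2d\mu$. The corresponding field for $\mu^m$ is the conditional expectation $\E_\mu(\pi_m\nabla\varphi\,|\,\pi_m)$. So $I(\rho^m)\uparrow I(\rho)$ and (\ref{TLS}) remains valid. We call $\mu$ a \emph{solution for} $\nu$ if it is centered, log-concave, has finite information, and $\nu=\mu\circ T^{-1}$.

If $W_2(\nu,\gamma)<\infty$ and $\xi\in\ell^2$, the series $\hat\xi(x)=\sum\xi_ix_i$ converges in $L^2(\nu)$. We call $\nu$ non-degenerate if $\hat\xi$ is a non-zero element of $L^2(\nu)$ for every $\xi\ne0$. This is automatic when $\nu\ll\gamma$.

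\begin{theorem}\label{wiener}
A solution for a Borel probability measure $\nu$ on $\R^\infty$ exists if and only if $W_2(\nu,\gamma)<\infty$ and $\nu$ is centered and non-degenerate. The solution $\mu=\rho\cdot\gamma$ is unique. It is the only centered minimum point of $\F$ among densities of finite entropy, and $I(\rho)=W_2^2(\mu,\nu)$.

In particular, there is a unique solution for every centered $\nu=g\cdot\gamma$ with $\Ent g<\infty$. In this case
$$
\F\ge-\Ent g,\qquad W_2^2(\mu,\nu)\le\min\{\Theta(\Ent g),I(g)\}.
$$
\end{theorem}

\subsection{Finite-dimensional estimates}

In the next three lemmas $\mu=\rho\cdot\gamma=e^{-\Phi}dx$ is a centered log-concave measure on $\R^n$ with $I(\rho)<\infty$, and $\nu$ is its moment measure. As before, $X$ has law $\mu$, $Y=\nabla\Phi(X)$, $\E X_iY_j=\delta_{ij}$, and we put $W=W_2(\mu,\nu)=\sqrt{I(\rho)}$. For a subspace $V$ we denote by $\pi_V$ the orthogonal projection and by $\mu_V,\nu_V$ the marginals.

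\begin{lemma}\label{proj}
If $W_2(\nu,\nu_V\otimes\gamma_{V^\perp})\le\varepsilon$, then
$$
\E|\pi_V(X-Y)|^2\le W_2^2(\mu_V,\nu_V)+2\varepsilon W .
$$
\end{lemma}

\begin{proof}
Couple $\mu_V$ and $\nu_V$ optimally, and transport each conditional measure of $\mu$ on a translate of $V^\perp$ optimally to $\gamma_{V^\perp}$. The average Gaussian information of these conditional measures is $\E|\pi_{V^\perp}(X-Y)|^2$. So the triangle inequality and (\ref{TLS}) give
$$
W^2-2\varepsilon W\le W_2^2(\mu,\nu_V\otimes\gamma_{V^\perp})\le W_2^2(\mu_V,\nu_V)+\E|\pi_{V^\perp}(X-Y)|^2 .
$$
It remains to use $W^2=\E|X-Y|^2$.
\end{proof}

\begin{lemma}\label{poinc}
One has $W\le\bigl(1+\sqrt{C_P(\mu)}\bigr)W_2(\nu,\gamma)$.
\end{lemma}

\begin{proof}
Let $\rho_t$ be the Ornstein--Uhlenbeck evolution of $\rho$. Otto and Villani \cite{OV} proved that $W_2(\mu,\gamma)\le\int_0^\infty\sqrt{I(\rho_t)}\,dt$. For centered $\mu$ it is shown in the proof of \cite[Theorem 1]{FIL} that
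$$
I(\rho_t)\le\frac{C_Pe^{-4t}}{1+(C_P-1)e^{-2t}}\,I(\rho).
$$
Integration gives $W_2(\mu,\gamma)\le\frac{\sqrt{C_P}}{1+\sqrt{C_P}}W$. Now use $W\le W_2(\mu,\gamma)+W_2(\nu,\gamma)$.
\end{proof}

The last lemma makes the minimality of $\rho$ quantitative. Extracting a remainder by the $L^1$ Poincar\'e inequality is a known device; see \cite{FIL}, \cite{CE} and \cite{KK}.

\begin{lemma}\label{strict}
Let $f$ be a probability density with $\Ent f<\infty$, and let $x+v(x)$ be the optimal transportation of $\mu$ to $f\cdot\gamma$. Then for every $i$ and every $s\in[0,\frac12]$
$$
\F(f)-\F(\rho)\ge\frac s{K(\mu)}\int\Bigl|v_i-\int v_i\,d\mu\Bigr|d\mu-s^2 .
$$
\end{lemma}

\begin{proof}
Write $x+v=\nabla\Psi$ with $\Psi$ convex. The pair $(\nabla\Psi(X),Y)$ is a coupling of $f\cdot\gamma$ and $\nu$. Hence (\ref{enth}), (\ref{McCann}) and $\E\langle X,Y\rangle=n$ give
$$
\F(f)-\F(\rho)\ge\int\langle\nabla\Psi,\nabla\Phi\rangle d\mu-n-\int\log\det D^2\Psi\,d\mu .
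$$
For $\lambda>0$ one has $\lambda-1-\log\lambda\ge\max\{0,s|\lambda-1|-s^2\}$. So for symmetric matrices $N\ge0$
$$
\log\det N\le G(N):=\Tr N-n-s\|N-\Id\|_{op}+s^2 ,
$$
and $G$ is bounded from below. Take $\Psi_k$ from Lemma \ref{approx} with $\sigma=\mu$. By Fatou's lemma,
$$
\int\log\det D^2\Psi\,d\mu\le\liminf_k\int G(D^2\Psi_k)\,d\mu .
$$
Here $\int\Delta\Psi_k\,d\mu=\int\langle\nabla\Psi_k,\nabla\Phi\rangle d\mu$ and $\|D^2\Psi_k-\Id\|_{op}\ge|\nabla((\Psi_k)_{x_i}-x_i)|$. Apply the $L^1$ Poincar\'e inequality to $(\Psi_k)_{x_i}-x_i$ and use the convergence $\nabla\Psi_k\to\nabla\Psi$ in $L^2(\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{wiener}}

\emph{Necessity.} If $\mu$ is a solution, then $W_2(\nu,\gamma)\le2\sqrt{I(\rho)}$ by (\ref{TLS}). By truncation, (\ref{ibp}) extends to affine $f$. It gives $\int T_i\,d\mu=0$ and $\int x_i\,\hat\xi(T)\,d\mu=\xi_i$. So $\nu$ is centered and non-degenerate.

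\smallskip
\emph{A uniform bound.} Let $\nu$ satisfy the three conditions and put $w=W_2(\nu,\gamma)$. By \cite{FU}, $\nu$ is the law of $Z+v(Z)$, where $Z$ has law $\gamma$ and $v\in L^2(\gamma,\ell^2)$. Set
$$
v^{(m)}=\E_\gamma(\pi_mv\,|\,\pi_m),\qquad\varepsilon_m=2\|v-v^{(m)}\|_{L^2(\gamma,\ell^2)} .
$$
Then $\varepsilon_m\to0$. Let $V$ be a subspace with $\R^m\subset V\subset\R^n$. The law $\tau$ of $\pi_nZ+v^{(m)}(Z)$ satisfies $\tau=\tau_V\otimes\gamma_{V^\perp}$ and $W_2(\nu^n,\tau)\le\varepsilon_m/2$. Hence
\begin{equation}\label{tail}
W_2\bigl(\nu^n,(\nu^n)_V\otimes\gamma_{V^\perp}\bigr)\le\varepsilon_m .
\end{equation}

Let $\mu_n$, $X_n$, $Y_n$ be the objects associated with $\nu^n$ in Section 3, and let $w_n=W_2(\mu_n,\nu^n)$. We claim that $\overline w=\sup_nw_n$ is finite. If $\nu=g\cdot\gamma$ and $\Ent g<\infty$, then Theorem \ref{intro-main} gives
\begin{equation}\label{unif}
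\overline w^{\,2}\le\min\{\Theta(\Ent g),I(g)\}.
\end{equation}

In the general case we first note that
$$
\kappa=\inf_{|\xi|=1}\int|\hat\xi|\,d\nu>0 .
$$
Otherwise there are unit vectors $\xi_k$, converging weakly to some $\xi$, such that $\hat\xi_k(Z)+\langle\xi_k,v(Z)\rangle\to0$ in $L^1$. The second term converges in $L^2$, so the Gaussian variables $\hat\xi_k(Z)$ converge in $L^1$. Then $\xi_k\to\xi$ in norm and $\hat\xi=0$ $\nu$-a.e., which contradicts non-degeneracy.

The Kannan--Lov\'asz--Simonovits inequality (\cite[Theorem 1.1]{BKL}, \cite{BK}) states that $C_P(\sigma)\le C\|\Cov(\sigma)\|_{op}$ for every log-concave $\sigma$, with a universal $C$. Let $\theta$ be a unit eigenvector for the largest eigenvalue of $\Cov(\mu_n)$, and let $b_n=\E|\langle X_n,\theta\rangle|$. The $L^1$ and $L^2$ norms of a log-concave variable are comparable, so Lemma \ref{poinc} gives
\begin{equation}\label{wb}
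w_n\le(1+C_0b_n)\,w
\end{equation}
with a universal $C_0$.

Let $m\le n$ and $V=\R^m+\R\theta$. Define on $V$
\begin{gather*}
f_1(x)=\tfrac12\bigl({\rm sign}\langle x,\theta\rangle-c_1\bigr),\qquad e=\int xf_1\,d(\mu_n)_V,\\
f_2(y)=\tfrac12\bigl({\rm sign}\langle y,e\rangle-c_2\bigr),
\end{gather*}
where $c_1,c_2$ are chosen so that $f_1$ and $f_2$ have mean zero for $(\mu_n)_V$ and $(\nu^n)_V$, respectively. Then $|f_1|,|f_2|\le1$ and $|e|\ge\langle e,\theta\rangle=b_n/2$. The measure $(1+f_1(x)f_2(y))\,(\mu_n)_V\otimes(\nu^n)_V$ is a coupling of these marginals. The integral of $\langle x,y\rangle$ against it equals
$$
\frac12\int|\langle y,e\rangle|\,d\nu^n\ge\frac{\kappa b_n}4 .
$$
On the other hand, $\E\langle\pi_VX_n,\pi_VY_n\rangle=\dim V\le m+1$. Lemma \ref{proj}, (\ref{tail}) and (\ref{wb}) now yield
$$
\frac{\kappa b_n}4\le m+1+\varepsilon_mw_n\le m+1+\varepsilon_mw(1+C_0b_n).
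$$
Fix $m$ with $C_0\varepsilon_mw\le\kappa/8$. It follows that $b_n$ is bounded, and $\overline w<\infty$ by (\ref{wb}).

\smallskip
\emph{Existence.} Extend $X_n$ and $Y_n$ by zero coordinates. Each coordinate is bounded in $L^2$, so along a subsequence $(X_n,Y_n)$ converges in law to a pair $(X,Y)$, where $Y$ has law $\nu$. For fixed $m$ and $n\ge m$, the vectors $\pi_mX_n$ are log-concave with bounded second moments, and $\pi_mY_n$ has a fixed law. So $|\pi_mX_n|^2+|\pi_mY_n|^2$ is uniformly integrable.

The law $\mu$ of $X$ is centered and log-concave, and $\E|X-Y|^2\le\overline w^{\,2}$. By (\ref{TLS}) and lower semicontinuity, its marginals have entropy at most $\overline w^{\,2}/2$. Hence $\mu=\rho\cdot\gamma$ for some density $\rho$. The identities $\E f_{x_i}(X_n)=\E(Y_n)_if(X_n)$ pass to the limit. So $\mu$ has finite information and
$$
T(X)=\E(Y\,|\,X).
$$
Apply Lemma \ref{proj} with $V=\R^m$ and let $n\to\infty$:
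$$
\E|\pi_m(X-Y)|^2\le W_2^2(\mu^m,\nu^m)+2\varepsilon_m\overline w .
$$
Letting $m\to\infty$, we see that $(X,Y)$ is an optimal coupling. By \cite{FU}, $Y$ is a function of $X$. Thus $Y=T(X)$ and $\mu$ is a solution with $I(\rho)=W_2^2(\mu,\nu)\le\overline w^{\,2}$.

If $\Ent g<\infty$, the stated bound on the distance follows from (\ref{unif}). The bound $\F\ge-\Ent g$ follows by applying (\ref{m1}) to marginals.

\smallskip
\emph{Minimality and uniqueness.} Let $\mu=\rho\cdot\gamma$ be any solution for $\nu$. The moment measure $\nu_{(m)}$ of $\mu^m$ is the law of $\E_\mu(\pi_mT\,|\,\pi_m)$. By martingale convergence,
$$
W_2(\nu_{(m)},\nu^m)\le\bigl\|\nabla\varphi-\E_\mu(\nabla\varphi\,|\,\pi_m)\bigr\|_{L^2(\mu,\ell^2)}\to0 .
$$
So for every density $f$ of finite entropy, including $f=\rho$,
$$
\Ent f^m-\frac12W_2^2(f^m\cdot\gamma,\nu_{(m)})\to\F(f).
$$
Lemma \ref{strict}, applied to $\mu^m$ and $f^m$ with $s=0$, gives $\F(f)\ge\F(\rho)$ in the limit.

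Suppose that $f\cdot\gamma$ is centered and $\F(f)=\F(\rho)$. Let $S_m$ be the optimal transportation of $\mu^m$ to $f^m\cdot\gamma$. By (\ref{Milman}), $K=\sup_mK(\mu^m)$ is finite. Lemma \ref{strict} shows that for every $i$ and every $s\in(0,\frac12]$
$$
\limsup_{m\to\infty}\int|(S_m)_i-x_i|\,d\mu^m\le Ks .
$$
Hence this limit is zero, so $\mu$ and $f\cdot\gamma$ have the same finite-dimensional marginals. Thus $f=\rho$. Since every solution is a centered minimum point, the solution is unique. \qed

\end{document}
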